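\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Haus}{\mathcal{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp fractional De Giorgi isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of the fractional De Giorgi isoperimetric inequality, which Cozzi and Sanz-Perela recently proved with an unspecified exponent. In any bounded Lipschitz domain, we determine the least $W^{s,p}$ energy of a function whose sublevel set, superlevel set, and interface have prescribed measures. The estimate is two-sided, and its constants stay bounded as $s\uparrow1$ and across the thresholds $sp=1$ and $sp=n$. In particular, the critical exponent is $s(n-1)/n$, and it is admissible exactly when $sp>1$. We also identify the exact constant in the limit of thin interfaces.
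\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded and connected open set with Lipschitz boundary. A set cannot split $\Omega$ into two large parts unless its perimeter in $\Omega$ is large. This is the content of the relative isoperimetric inequality
\begin{equation}\label{Eq:RelIsop}
\min\big\{|F|,|\Omega\setminus F|\big\}^{\frac{n-1}{n}}\le C\,P(F;\Omega),
\end{equation}
valid for all $F\subset\Omega$ with $0<|F|<|\Omega|$. See \cite{AFP00,Ma11} for this and for the other standard facts on perimeters used below.

Given a function $u$ on $\Omega$ and two levels $h<k$, write
\[
A\coloneqq\{u\le h\},\qquad B\coloneqq\{u\ge k\},\qquad E\coloneqq\{h<u<k\},\qquad \sigma\coloneqq\min\{|A|,|B|\}.
\]
We call $E$ the interface, and we always assume that $\sigma>0$. For $u\in W^{1,p}(\Omega)$ with $p>1$, the coarea formula turns \eqref{Eq:RelIsop} into De Giorgi's inequality \cite{DG57}
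\begin{equation}\label{Eq:Local}
\sigma^{\frac{n-1}{n}}\le\frac{C}{k-h}\,\|\nabla u\|_{L^p(\Omega)}\,|E|^{\frac{p-1}{p}},
\end{equation}
on which his proof of the H\"older continuity of solutions to elliptic equations rests.

\medskip

For nonlocal equations, the role of the gradient is played by the Gagliardo seminorm
\[
[u]_{W^{s,p}(\Omega)}\coloneqq\left(\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\right)^{\frac1p},\qquad s\in(0,1).
\]
When $sp<1$, functions with finite seminorm may jump, so that no bound like \eqref{Eq:Local} can hold. The regularity theories of \cite{CCV11,C17} get around this by means of an additional term in the Caccioppoli inequality; see also \cite{APT22} for a substitute for \eqref{Eq:Local} that is valid for all $s$. Cozzi \cite{C17} proved a partial analogue of \eqref{Eq:Local} for $s$ close to $1$, and asked in \cite{C19} about the whole range $sp\ge1$.

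The answer was given by Cozzi and Sanz-Perela \cite{CS26}, building on an interaction estimate of Savin and Valdinoci \cite{SV14}. For $t\in(0,1]$, let $\Psi_\alpha(t)\coloneqq t^{\alpha-1}$ if $\alpha>1$ and $\Psi_1(t)\coloneqq(1+|\log t|)^{-1}$. Their result is that, for $\Omega=B_1$ and $sp\ge1$,
\begin{equation}\label{Eq:CSP}
\big(|A||B|\big)^{\beta}\le\frac{C}{k-h}\,[u]_{W^{s,p}(B_1)}\,\Psi_{sp}\!\left(\frac{|E|}{|B_1|}\right)^{\frac1p},
\end{equation}
for some $\beta>0$ and $C\ge1$ depending on $n$, $s$, and $p$. The exponent $\beta$ is not specified, and \eqref{Eq:CSP} does not give back \eqref{Eq:Local} as $s\uparrow1$. This raises the following question:
\[
\mbox{How small can $[u]_{W^{s,p}(\Omega)}$ be, once $|A|$, $|B|$, and $|E|$ are prescribed?}
\]
We answer it up to uniform constants for all values of the three measures, and exactly in the limit $|E|\to0$.

\subsection{The sharp inequality}

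An affine change of $u$ reduces matters to $h=0$ and $k=1$. For $a,\varepsilon>0$ with $a+\varepsilon<|\Omega|$, we thus consider the minimal energy
\[
\En(a,\varepsilon)\coloneqq\inf\Big\{[u]^p_{W^{s,p}(\Omega)}\;:\;|\{u\le0\}|=a,\ \ |\{0<u<1\}|=\varepsilon\Big\}.
\]
Its size is described by the continuous function
\begin{equation}\label{Eq:Phi}
\Phi(t)\coloneqq\begin{dcases}
\frac{t^{1-sp}}{1-s}+\int_t^1\tau^{-sp}\,d\tau&\mbox{if }0<t\le1,\\
\frac1{1-s}\left(1+\int_1^t\tau^{\gamma-1}\,d\tau\right)^{1-p}&\mbox{if }t>1,
\end{dcases}
\qquad\mbox{where }\gamma\coloneqq\frac{sp-n}{n(p-1)}.
\end{equation}

\begin{theorem}\label{Th:Main}
Let $p\in(1,+\infty)$ and $s_0\in(0,1)$. There is a constant $C\ge1$, depending only on $\Omega$, $p$, and $s_0$, such that
\begin{equation}\label{Eq:Main}
\frac1C\,\sigma^{1-\frac{sp}{n}}\,\Phi\Big(\frac\varepsilon\sigma\Big)\le\En(a,\varepsilon)\le C\,\sigma^{1-\frac{sp}{n}}\,\Phi\Big(\frac\varepsilon\sigma\Big),\qquad\sigma=\min\{a,|\Omega|-a-\varepsilon\},
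\end{equation}
for all $s\in[s_0,1)$ and all $a,\varepsilon>0$ with $a+\varepsilon<|\Omega|$.
\end{theorem}

For fixed $s$, the theorem says that $\En(a,\varepsilon)$ is comparable to
\[
\begin{cases}
\sigma^{1-\frac{sp}n}&\mbox{if }sp<1,\\
\sigma^{\frac{n-1}n}\big(1+\log\frac\sigma\varepsilon\big)&\mbox{if }sp=1,\\
\sigma^{sp\frac{n-1}n}\varepsilon^{1-sp}&\mbox{if }sp>1,
\end{cases}
\quad\mbox{for }\varepsilon\le\sigma,
\qquad
\begin{cases}
\sigma^{1-\frac{sp}n}&\mbox{if }sp<n,\\
\big(1+\log\frac\varepsilon\sigma\big)^{1-p}&\mbox{if }sp=n,\\
\varepsilon^{1-\frac{sp}n}&\mbox{if }sp>n,
\end{cases}
\quad\mbox{for }\varepsilon>\sigma.
\]
The function $\Phi$ joins these six regimes with no loss in the constants. In particular, we obtain the best possible version of \eqref{Eq:CSP}.

\begin{corollary}\label{Cor:Exponent}
Let $p\in(1,+\infty)$, $s\in[1/p,1)$, $u\in W^{s,p}(\Omega)$, and $h<k$. If $n\ge2$, then
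\begin{equation}\label{Eq:Power}
\sigma^{s\frac{n-1}{n}}\le\frac{C\,(1-s)^{\frac1p}}{k-h}\,[u]_{W^{s,p}(\Omega)}\,|E|^{s-\frac1p}
\end{equation}
and, when $sp=1$,
\begin{equation}\label{Eq:Log}
\sigma^{\frac{n-1}{n}}\log\Big(2+\frac{\sigma}{|E|}\Big)\le\frac{C}{(k-h)^p}\,[u]^p_{W^{s,p}(\Omega)},
\end{equation}
with $C$ depending only on $\Omega$ and $p$. Moreover, for every $n\ge1$, inequality \eqref{Eq:CSP} holds with some constant independent of $u$, $h$, and $k$ if and only if
\[
\beta\ge s\,\frac{n-1}{n}\quad\mbox{when }sp>1,\qquad\qquad\beta>s\,\frac{n-1}{n}\quad\mbox{when }sp=1.
\]
\end{corollary}

For $u\in W^{1,p}(\Omega)$, the quantity $(1-s)[u]^p_{W^{s,p}(\Omega)}$ tends to a multiple of $\|\nabla u\|^p_{L^p(\Omega)}$ as $s\uparrow1$, by \cite{BBM01}. Hence \eqref{Eq:Power} becomes \eqref{Eq:Local} in the limit.

The proof in \cite{CS26} retains only the part of the seminorm that comes from $A\times B$. This cannot produce the factor $1-s$, since the interaction between two sets at positive distance stays bounded as $s\uparrow1$. We work instead with the oscillation of $u$ at scale $r$,
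\[
m_u(r)\coloneqq\frac1{r^n}\iint_{\{(x,y)\in\Omega\times\Omega\,:\,|x-y|<r\}}|u(x)-u(y)|^p\,dx\,dy,
\]
which determines the seminorm through Fubini's theorem:
\begin{equation}\label{Eq:Scales}
[u]^p_{W^{s,p}(\Omega)}=(n+sp)\int_0^{+\infty}\frac{m_u(r)}{r^{1+sp}}\,dr.
\end{equation}
The key estimate is an isoperimetric inequality at each scale, in which $s$ does not appear.

\begin{lemma}\label{Lemma:Scale}
Let $p\in(1,+\infty)$ and $\sigma,\varepsilon>0$. Suppose that $u\in L^p(\Omega)$ satisfies
\begin{equation}\label{Eq:Hyp}
|\{u\le0\}|\ge\sigma,\qquad|\{u\ge1\}|\ge\sigma,\qquad|\{0<u<1\}|\le\varepsilon.
\end{equation}
Then, for some $c>0$ depending only on $\Omega$ and $p$ and for all $0<r\le\operatorname{diam}\Omega$,
\[
m_u(r)\ge c\,M(r),\qquad\mbox{where }M(r)\coloneqq\min\Big\{\sigma,\ r\sigma^{\frac{n-1}n},\ r^p\sigma^{p\frac{n-1}n}\varepsilon^{1-p}\Big\}.
\]
\end{lemma}

For characteristic functions in a cube, an estimate of this kind is due to Myyryl\"ainen, P\'erez, and Weigt \cite[Lemma~3.3]{MPW23}. For fixed $s$ and $\varepsilon$ much smaller than $\sigma$, the lower bound in \eqref{Eq:Main} could also be reached from their result, by subtracting the contribution of the interface. Related interaction estimates are proved by Garroni and Palladino \cite[Lemmas~3.3 and~3.5]{GP26}. It is the third entry of $M$ that accounts for the dependence on $s$. For $\varepsilon>\sigma$, we combine the lemma with Maz'ya's truncation method \cite{Ma11}. The resulting expressions match the known fractional capacities of thick annuli \cite{BB23,A26}, but here the shapes of $A$ and $B$ are arbitrary.

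Lemma~\ref{Lemma:Scale} is proved in Section~\ref{Sec:Lemma}, Theorem~\ref{Th:Main} in Section~\ref{Sec:Main}, and Corollary~\ref{Cor:Exponent} in Section~\ref{Sec:Cor}. The lemma also identifies all radially non-increasing kernels that support a De Giorgi inequality; see Remark~\ref{Rem:Kernels}.

\subsection{The exact constant for thin interfaces}

In the regularity theory, \eqref{Eq:CSP} is applied to interfaces of small measure. In this regime we can replace \eqref{Eq:Main} with an asymptotic identity. It involves the isoperimetric profile
\[
I_\Omega(a)\coloneqq\inf\big\{P(F;\Omega)\,:\,F\subset\Omega,\ |F|=a\big\}
\]
and the cost $\kappa_\star$ of a one-dimensional transition. We set $\kappa_\star\coloneqq2$ if $sp=1$ and
\begin{equation}\label{Eq:kstar}
\kappa_\star\coloneqq\inf\Big\{[w]^p_{W^{s,p}(\R)}\,:\,w=0\mbox{ in }(-\infty,0],\ w=1\mbox{ in }[1,+\infty)\Big\}\quad\mbox{if }sp>1.
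\end{equation}
This number is positive, as the two half-lines interact, and finite, as Lipschitz profiles have finite energy. Finally, let
\[
\kappa\coloneqq\frac{\kappa_\star}2\int_{\Sph}|\theta_1|^{sp}\,d\theta=\kappa_\star\,\pi^{\frac{n-1}2}\,\frac{\Gamma\big(\frac{1+sp}2\big)}{\Gamma\big(\frac{n+sp}2\big)}.
\]
We write $\omega_d$ for the volume of the unit ball of $\R^d$, with $\omega_0=1$.

\begin{theorem}\label{Th:Limit}
Let $p\in(1,+\infty)$, $s\in[1/p,1)$, and $a\in(0,|\Omega|)$. Then
\begin{equation}\label{Eq:Limit}
\lim_{\varepsilon\downarrow0}\Psi_{sp}(\varepsilon)\,\En(a,\varepsilon)=\kappa\,I_\Omega(a)^{sp}.
\end{equation}
If $\varepsilon_j\downarrow0$ and $u_j$ are competitors for $\En(a,\varepsilon_j)$ that achieve this limit, then a subsequence of the sets $\{u_j\le0\}$ converges in measure to a minimizer for $I_\Omega(a)$. Furthermore, $\kappa=2\omega_{n-1}$ when $sp=1$, and
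\begin{equation}\label{Eq:Explicit}
\kappa_\star=\frac{\Gamma(2s-1)\,\Gamma(1-s)}{\Gamma(1+s)}\qquad\mbox{when }p=2\mbox{ and }s>\frac12.
\end{equation}
\end{theorem}

In other words, when $|A|$ is fixed and $|E|\to0$,
\[
I_\Omega(|A|)^{s}\le\frac{\kappa^{-\frac1p}+o(1)}{k-h}\,[u]_{W^{s,p}(\Omega)}\,\Psi_{sp}(|E|)^{\frac1p},
\]
and $\kappa^{-1/p}$ cannot be lowered.

The proof, given in Section~\ref{Sec:Limit}, borrows from the theory of nonlocal phase transitions \cite{ABS94,SV12}, where the interface is penalized by a potential rather than constrained in measure. The closest result in that theory is that of Garroni and Palladino \cite{GP26}, for $p=2$ in a cube. They too slice in all directions, and they find the same dimensional factor $\kappa/\kappa_\star$.

\section{Proof of Lemma~\ref{Lemma:Scale}}\label{Sec:Lemma}

\noindent
Set $D\coloneqq\operatorname{diam}\Omega$. In this section, $c$ and $C$ denote positive constants depending only on $\Omega$ and $p$. Here and in Section~\ref{Sec:Main}, the only properties of $\Omega$ that we need are \eqref{Eq:RelIsop} and
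\begin{equation}\label{Eq:Density}
|\Omega\cap B_r(x)|\ge c\,r^n\qquad\mbox{for all }x\in\Omega\mbox{ and }0<r\le D.
\end{equation}
The idea is to apply the classical argument to a regularization of $u$ at scale $r$.

\medskip\noindent
\textbf{Step 1. Regularization.}
This step is standard. Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{1/2}$. For $x,y\in\Omega$, define
\[
k_r(x,y)\coloneqq\frac{\varphi((x-y)/r)}{\int_\Omega\varphi((x-z)/r)\,dz},\qquad S_ru(x)\coloneqq\int_\Omega k_r(x,y)\,u(y)\,dy.
\]
The denominator is at least $cr^n$ by \eqref{Eq:Density}, and its gradient is bounded by $Cr^{n-1}$. Hence $S_ru$ is smooth and $|k_r|+r|\nabla_xk_r|\le Cr^{-n}\chi_{\{|x-y|<r\}}$. Since $\int_\Omega k_r(x,y)\,dy=1$ and $\int_\Omega\nabla_xk_r(x,y)\,dy=0$, we get
\begin{equation}\label{Eq:Pointwise}
|S_ru(x)-u(x)|+r\,|\nabla S_ru(x)|\le\frac C{r^n}\int_{\Omega\cap B_r(x)}|u(y)-u(x)|\,dy.
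\end{equation}
Writing $v\coloneqq S_ru$ and $m\coloneqq m_u(r)$, H\"older's inequality then gives
\begin{equation}\label{Eq:Approx}
\|v-u\|^p_{L^p(\Omega)}+r^p\|\nabla v\|^p_{L^p(\Omega)}\le Cm.
\end{equation}

\medskip\noindent
\textbf{Step 2. Conclusion.}
By \eqref{Eq:Approx}, the set $Z\coloneqq\{|v-u|>1/4\}$ has measure at most $Cm$. If $|Z|\ge\sigma/2$, then $m\ge c\sigma$ and we are done. Otherwise, both $\{v\le1/4\}$ and $\{v\ge3/4\}$ have measure at least $\sigma/2$, while
\[
\{1/4<v<3/4\}\subset\{0<u<1\}\cup Z.
\]
Using \eqref{Eq:RelIsop}, the coarea formula, H\"older's inequality, and \eqref{Eq:Approx}, we find that
\[
c\,\sigma^{\frac{n-1}n}\le\int_{1/4}^{3/4}P(\{v>\lambda\};\Omega)\,d\lambda=\int_{\{1/4<v<3/4\}}|\nabla v|\,dx\le\frac Cr\,m^{\frac1p}(\varepsilon+m)^{\frac{p-1}p}.
\]
This yields $m\ge c\,r\sigma^{\frac{n-1}n}$ if $m\ge\varepsilon$, and $m\ge c\,r^p\sigma^{p\frac{n-1}n}\varepsilon^{1-p}$ if $m<\varepsilon$. The lemma is proved.

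\section{Proof of Theorem~\ref{Th:Main}}\label{Sec:Main}

\noindent
From now on, $\alpha\coloneqq sp$ and $[u]\coloneqq[u]_{W^{s,p}(\Omega)}$. In this section $t\coloneqq\varepsilon/\sigma$, and constants depend only on $\Omega$, $p$, and $s_0$. Note that $s_0p\le\alpha<p$, that $-\frac1{p-1}<\gamma<1$, and that $\gamma(1-p)=1-\frac\alpha n$.

Let $R\coloneqq\sigma^{1/n}$, so that $R\le|\Omega|^{1/n}\le D$. We have $M(R\rho)=\sigma\min\{1,\rho,\rho^pt^{1-p}\}$. Therefore, when $t\le1$,
\begin{equation}\label{Eq:Integral}
\int_0^R\frac{M(r)}{r^{1+\alpha}}\,dr=\sigma^{1-\frac\alpha n}\left(\frac{t^{1-\alpha}}{p(1-s)}+\int_t^1\rho^{-\alpha}\,d\rho\right)
\qquad\mbox{and}\qquad
\int_R^{+\infty}\frac{M(r)}{r^{1+\alpha}}\,dr=\frac{\sigma^{1-\frac\alpha n}}\alpha.
\end{equation}

\medskip\noindent
\textbf{Step 1. The lower bound.}
We show that every $u\in W^{s,p}(\Omega)$ satisfying \eqref{Eq:Hyp} obeys
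\begin{equation}\label{Eq:Lower}
[u]^p\ge c\,\sigma^{1-\frac\alpha n}\,\Phi(t).
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Case 1: $t\le1$.}
The claim follows at once from \eqref{Eq:Scales}, Lemma~\ref{Lemma:Scale}, and \eqref{Eq:Integral}.

\smallskip\noindent
$\bullet$ \textbf{Case 2: $t>1$.}
We cut $u$ into layers to which Case~1 applies. Replacing $u$ with $1-u$ if necessary, assume that $|\{u\ge1/2\}|\ge|\Omega|/2$. Let $N$ be the least integer with $2^N\ge t+1$. Set $\ell_0\coloneqq0$ and
\[
\ell_j\coloneqq\max\Big\{\ell\in[0,1/2]\,:\,|\{0<u<\ell\}|\le(2^j-1)\sigma\Big\}\qquad\mbox{for }j=1,\dots,N.
\]
The maximum exists because $\ell\mapsto|\{0<u<\ell\}|$ is left-continuous. The levels $\ell_j$ are non-decreasing, and $\ell_N=1/2$.

Consider an index $j\le N-1$ with $\delta_j\coloneqq\ell_{j+1}-\ell_j>0$, and let $\sigma_j\coloneqq2^j\sigma$. Since $\ell_j<1/2$, we have $|\{0<u\le\ell_j\}|\ge(2^j-1)\sigma$, by maximality if $j\ge1$ and trivially if $j=0$. Consequently,
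\[
|\{u\le\ell_j\}|\ge\sigma_j,\qquad|\{\ell_j<u<\ell_{j+1}\}|\le\sigma_j,\qquad|\{u\ge\ell_{j+1}\}|\ge\frac{|\Omega|}2\ge|\{u\le\ell_j\}|\ge\sigma_j.
\]
Thus $u_j\coloneqq\min\{(u-\ell_j)_+,\delta_j\}$ is such that $u_j/\delta_j$ satisfies \eqref{Eq:Hyp} with both $\sigma$ and $\varepsilon$ replaced by $\sigma_j$. By Case~1,
\[
[u_j]^p\ge\frac c{1-s}\,\delta_j^p\,\sigma_j^{\gamma(1-p)}.
\]
This is also true when $\delta_j=0$. As $\sum_j|u_j(x)-u_j(y)|\le|u(x)-u(y)|$, we have $\sum_j[u_j]^p\le[u]^p$. H\"older's inequality now gives
\[
2^{-p}=\bigg(\sum_{j=0}^{N-1}\delta_j\bigg)^{p}\le\bigg(\sum_{j=0}^{N-1}\delta_j^p\sigma_j^{\gamma(1-p)}\bigg)\bigg(\sum_{j=0}^{N-1}\sigma_j^\gamma\bigg)^{p-1}\le C(1-s)\,[u]^p\,\sigma^{\frac\alpha n-1}\bigg(\sum_{j=0}^{N-1}2^{j\gamma}\bigg)^{p-1}.
\]
Since $\gamma$ is bounded and $2^{N-2}<t$, we also have
\[
\sum_{j=0}^{N-1}2^{j\gamma}\le C\sum_{j=0}^{N-1}\int_{2^{j-2}}^{2^{j-1}}\tau^{\gamma-1}\,d\tau\le C\left(1+\int_1^t\tau^{\gamma-1}\,d\tau\right),
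\]
and \eqref{Eq:Lower} follows.

\medskip\noindent
\textbf{Step 2. The upper bound.}
By the symmetry $u\mapsto1-u$, we may suppose that $a=\sigma$. We also assume that $0\in\Omega$. The function $V(\rho)\coloneqq|\Omega\cap B_\rho|$ is Lipschitz, with
\begin{equation}\label{Eq:V}
c\rho^n\le V(\rho)\le\omega_n\rho^n\quad\mbox{and}\quad0\le V'(\rho)\le n\omega_n\rho^{n-1}\qquad\mbox{for a.e. }\rho\in(0,D).
\end{equation}
Choose $0<r_0<r_1\le D$ with $V(r_0)=\sigma$ and $V(r_1)=\sigma+\varepsilon$. Let $f$ be a Lipschitz function that equals $0$ in $[0,r_0]$, equals $1$ in $[r_1,+\infty)$, and is strictly increasing in between. Then $u(x)\coloneqq f(|x|)$ is a competitor for $\En(a,\varepsilon)$.

\smallskip\noindent
$\bullet$ \textbf{Case 1: $t\le1$.}
Take $f$ affine in $[r_0,r_1]$. By \eqref{Eq:V}, $r_1\le CR$ and $r_1-r_0\ge c\,\varepsilon R^{1-n}$. Hence
\[
\|1-u\|_{L^1(\R^n)}\le C\sigma,\qquad\|\nabla u\|_{L^1(\R^n)}\le C\sigma^{\frac{n-1}n},\qquad\|\nabla u\|_{L^\infty(\R^n)}\le C\sigma^{\frac{n-1}n}\varepsilon^{-1}.
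\]
Since $0\le u\le1$, these bounds imply that
\begin{equation}\label{Eq:Translation}
\int_{\R^n}|u(x+h)-u(x)|^p\,dx\le C\,M(|h|)\qquad\mbox{for all }h\in\R^n.
\end{equation}
We integrate against $|h|^{-n-\alpha}$ and use \eqref{Eq:Integral}. As $\Phi(t)\ge t+(1-t)=1$, the result is $[u]^p\le C\sigma^{1-\frac\alpha n}\Phi(t)$.

\smallskip\noindent
$\bullet$ \textbf{Case 2: $t>1$.}
We first claim that, for any $f$ as above,
\begin{equation}\label{Eq:Weighted}
[u]^p\le\frac C{1-s}\,X,\qquad\mbox{where }X\coloneqq\int_0^{+\infty}|f'(\rho)|^p\rho^{n-1+p-\alpha}\,d\rho.
\end{equation}
By symmetry, it suffices to integrate over the pairs with $|x|\le|y|$. If $h\coloneqq x-y$ satisfies $|h|<|y|/2$, then $|y+\lambda h|>|h|$ for all $\lambda\in[0,1]$. Since $|u(x)-u(y)|^p\le|h|^p\int_0^1|\nabla u(y+\lambda h)|^p\,d\lambda$, such pairs contribute at most
\[
\int_{\R^n}|\nabla u(z)|^p\int_{\{|h|<|z|\}}|h|^{p-n-\alpha}\,dh\,dz=\frac{(n\omega_n)^2}{p(1-s)}\,X.
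\]
For the remaining pairs, the kernel is bounded by $C|y|^{-n-\alpha}$. Write $|x|=e^\xi$, $|y|=e^{\xi'}$, and $g(\zeta)\coloneqq e^{\zeta}|f'(e^\zeta)|$. By H\"older's inequality and Fubini's theorem, these pairs contribute at most $C$ times
\begin{multline*}
\iint_{\{\xi<\xi'\}}(\xi'-\xi)^{p-1}\bigg(\int_\xi^{\xi'}g(\zeta)^p\,d\zeta\bigg)e^{n\xi-\alpha\xi'}\,d\xi\,d\xi'\\
=\int_\R g(\zeta)^pe^{(n-\alpha)\zeta}\,d\zeta\int_0^{+\infty}\!\!\int_0^{+\infty}(\lambda+\lambda')^{p-1}e^{-n\lambda-\alpha\lambda'}\,d\lambda\,d\lambda'\le CX.
\end{multline*}
This proves \eqref{Eq:Weighted}.

We now choose $f'(\rho)=\rho^{n\gamma-1}/L$ in $(r_0,r_1)$, where $L\coloneqq\int_{r_0}^{r_1}\rho^{n\gamma-1}\,d\rho$. Since $n-\alpha=-n\gamma(p-1)$, we find that $X=L^{1-p}$. Moreover, by \eqref{Eq:V} and the boundedness of $\gamma$,
\[
L\ge c\int_{r_0}^{r_1}V^{\gamma-1}V'\,d\rho=c\,\sigma^\gamma\int_1^{1+t}\tau^{\gamma-1}\,d\tau\ge c\,\sigma^\gamma\left(1+\int_1^t\tau^{\gamma-1}\,d\tau\right).
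\]
Inserting this in \eqref{Eq:Weighted}, we get $[u]^p\le C\sigma^{1-\frac\alpha n}\Phi(t)$. The proof of Theorem~\ref{Th:Main} is complete.

\begin{remark}\label{Rem:Kernels}
Replace $|x-y|^{-n-sp}$ with $K(|x-y|)$, for any non-increasing $K:(0,+\infty)\to[0,+\infty)$, and call $\En_K(a,\varepsilon)$ the resulting minimal energy. Then, for $\varepsilon\le\sigma$,
\[
c\int_0^DM(r)K(r)r^{n-1}\,dr\le\En_K(a,\varepsilon)\le C\int_0^DM(r)K(r)r^{n-1}\,dr,
\]
with constants depending only on $\Omega$ and $p$. Indeed, the upper bound follows from \eqref{Eq:Translation}. For the lower bound, the layer cake formula reduces us to $K=\chi_{(0,r)}$ with $r\le D$. The energy of $u$ is then $r^nm_u(r)$, and it suffices to use Lemma~\ref{Lemma:Scale} and the monotonicity of $M$. In particular, $\En_K(a,\varepsilon)\to+\infty$ as $\varepsilon\downarrow0$ if and only if $\int_0^1r^nK(r)\,dr=+\infty$.
\end{remark}

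\section{Proof of Corollary~\ref{Cor:Exponent}}\label{Sec:Cor}

\noindent
We take $h=0$, $k=1$, and $s_0=1/p$. Since $\alpha\ge1$, we have $\Phi(t)\to+\infty$ as $t\downarrow0$. Thus \eqref{Eq:Lower} forces $|E|>0$, and we may apply it with $\varepsilon=|E|$ and $t=\varepsilon/\sigma$.

Write $\gamma=\gamma_1-\gamma_2$, with $\gamma_1\coloneqq\frac{\alpha-1}{p-1}\ge0$ and $\gamma_2\coloneqq\frac{\alpha(n-1)}{n(p-1)}$. If $n\ge2$, then $\gamma_2\ge\frac1{2(p-1)}$, so that
\[
1+\int_1^t\tau^{\gamma-1}\,d\tau\le t^{\gamma_1}\Big(1+\frac1{\gamma_2}\Big)\le(2p-1)\,t^{\gamma_1}\qquad\mbox{for }t>1.
\]
It follows that
\begin{equation}\label{Eq:PhiPower}
\Phi(t)\ge\frac{c\,t^{1-\alpha}}{1-s}\qquad\mbox{for all }t>0,
\end{equation}
with $c$ depending only on $p$. This gives \eqref{Eq:Power}. If $\alpha=1$, we also have $\Phi(t)\ge1+\log(1/t)$ for $t\le1$, and \eqref{Eq:Log} follows. If $n=1$ and $\alpha>1$, then $\gamma=\gamma_1>0$, and \eqref{Eq:PhiPower} still holds with $c$ depending also on $s$.

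Now let $\Omega=B_1$, and note that $|A||B|\le|B_1|\sigma$. When $\alpha>1$, inequalities \eqref{Eq:Lower} and \eqref{Eq:PhiPower} yield \eqref{Eq:CSP} for all $\beta\ge s\frac{n-1}n$. When $\alpha=1$, we have $\gamma\le0$ and hence
\[
\Phi(t)\ge\big(1+\log_+(1/t)\big)\big(1+\log_+t\big)^{1-p}.
\]
With $L\coloneqq1+\log(|B_1|/\sigma)$, it holds that $1+\log_+t\le L$ and
\[
\Psi_1(\varepsilon/|B_1|)^{-1}=L+\log(1/t)\le L\big(1+\log_+(1/t)\big).
\]
Therefore $[u]^p\,\Psi_1(\varepsilon/|B_1|)\ge c\,\sigma^{\frac{n-1}n}L^{-p}$, which yields \eqref{Eq:CSP} whenever $\beta p>\frac{n-1}n$.

Conversely, suppose that \eqref{Eq:CSP} holds. The upper bound in \eqref{Eq:Main} with $\varepsilon=a$ gives
\[
a^{\beta p}\le C\,a^{1-\frac\alpha n}\,\Psi_\alpha(a/|B_1|)\qquad\mbox{for all small }a>0.
\]
Letting $a\downarrow0$, we deduce that $\beta p\ge\alpha\frac{n-1}n$, with strict inequality if $\alpha=1$.

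\section{Proof of Theorem~\ref{Th:Limit}}\label{Sec:Limit}

\noindent
Here $s$ is fixed, $\Psi\coloneqq\Psi_\alpha$, and constants may depend on anything but the parameters that are being sent to zero. When $n=1$, integrals over $\Sph$ and over $\theta^\perp=\{0\}$ are taken with respect to the counting measure. The value of $\kappa$ for $\alpha=1$ comes from the identity $\int_{\Sph}|\theta_1|\,d\theta=2\omega_{n-1}$.

In Steps~1--4 we consider $\varepsilon_j\downarrow0$ and competitors $u_j$ for $\En(a,\varepsilon_j)$ such that $\Psi(\varepsilon_j)[u_j]^p$ is bounded. After a truncation, which does not increase the energy, we may assume that $0\le u_j\le1$. We write $E_j\coloneqq\{0<u_j<1\}$ and $F_j\coloneqq\{u_j=1\}$.

\medskip\noindent
\textbf{Step 1. Compactness.}
For small $\varepsilon$ we have $\int_\varepsilon^{\sqrt\varepsilon}r^{-\alpha}\,dr\ge c/\Psi(\varepsilon)$. By \eqref{Eq:Scales}, there is then a radius $r_j\in[\varepsilon_j,\sqrt{\varepsilon_j}]$ with $m_{u_j}(r_j)\le Cr_j$. From
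\[
|\chi_{F_j}(x)-\chi_{F_j}(y)|\le|u_j(x)-u_j(y)|^p+\chi_{E_j}(x)+\chi_{E_j}(y)
\]
and \eqref{Eq:Pointwise}, we see that $v_j\coloneqq S_{r_j}\chi_{F_j}$ satisfies
\[
\|v_j-\chi_{F_j}\|_{L^1(\Omega)}+r_j\|\nabla v_j\|_{L^1(\Omega)}\le C\big(m_{u_j}(r_j)+\varepsilon_j\big)\le Cr_j.
\]
By compactness in $BV(\Omega)$, a subsequence of $F_j$ converges in measure to a set $F$ of finite perimeter in $\Omega$. Along it, the sets $\{u_j=0\}$ converge to $\Omega\setminus F$, which thus has measure $a$. Our next goal is to prove that, along this subsequence,
\begin{equation}\label{Eq:Liminf}
\liminf_{j\to\infty}\Psi(\varepsilon_j)[u_j]^p\ge\kappa\,P(F;\Omega)^\alpha.
\end{equation}

\medskip\noindent
\textbf{Step 2. A one-dimensional estimate.}
Let $J$ be a bounded interval and let $w:J\to[0,1]$ be measurable. Suppose that $\{w=0\}$ and $\{w=1\}$ have length at least $\delta>0$, and set $\ell\coloneqq|\{0<w<1\}|$. We claim that
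\begin{equation}\label{Eq:OneD}
[w]^p_{W^{s,p}(J)}\ge\begin{dcases}
\kappa_\star\,\ell^{1-\alpha}-\frac{4\,\delta^{1-\alpha}}{\alpha(\alpha-1)}&\mbox{if }\alpha>1,\\
2\log\frac\delta{2\ell}&\mbox{if }\alpha=1,
\end{dcases}
\end{equation}
where the right-hand side is $+\infty$ if $\ell=0$.

By a theorem of Garsia and Rodemich \cite{GR74}, the monotone rearrangement on $J$ does not increase $[w]_{W^{s,p}(J)}$. So, after a translation, we may assume that $J\supset(-\delta,\ell+\delta)$, that $w=0$ to the left of $0$, and that $w=1$ to the right of $\ell$. If $\alpha=1$, the energy is at least
\[
2\int_{-\delta}^0\int_\ell^{\ell+\delta}\frac{dy\,dx}{(y-x)^2}=2\log\frac{(\ell+\delta)^2}{\ell(\ell+2\delta)}\ge2\log\frac\delta{2\ell}.
\]
If $\alpha>1$, extend $w$ to $\R$ by the values $0$ and $1$. The pairs $x<y$ that add to the energy lie in $\{x\le-\delta,\,y\ge0\}\cup\{x\le\ell,\,y\ge\ell+\delta\}$. Hence the energy increases by at most $\frac{4\delta^{1-\alpha}}{\alpha(\alpha-1)}$. By scaling, the energy of the extension is at least $\kappa_\star\ell^{1-\alpha}$. This proves \eqref{Eq:OneD}.

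\medskip\noindent
\textbf{Step 3. A lower bound in balls.}
Let $U$ be a ball and $G$ a measurable set. For $\theta\in\Sph$ and $y\in\theta^\perp$, let $J_{\theta,y}\coloneqq U\cap(y+\R\theta)$, and define
\[
\begin{split}
q_G(\theta,y)&\coloneqq\min\big\{\Haus^1(J_{\theta,y}\cap G),\,\Haus^1(J_{\theta,y}\setminus G)\big\},\\
\Lambda(G,U)&\coloneqq\frac{\kappa_\star}2\int_{\Sph}\big|\{y\in\theta^\perp:q_G(\theta,y)>0\}\big|^\alpha\,d\theta,
\end{split}
\]
where $|\cdot|$ now stands for $\Haus^{n-1}$ on $\theta^\perp$. We claim that, if $U\subset\Omega$ and the numbers $\mu_j>0$ satisfy $|E_j\cap U|\le\mu_j\to0$, then
\begin{equation}\label{Eq:Ball}
\liminf_{j\to\infty}\Psi(\mu_j)\,[u_j]^p_{W^{s,p}(U)}\ge\Lambda(F,U).
\end{equation}
In polar coordinates,
\[
[u_j]^p_{W^{s,p}(U)}=\frac12\int_{\Sph}\mathcal I_j(\theta)\,d\theta,\qquad\mbox{with }\mathcal I_j(\theta)\coloneqq\int_{\theta^\perp}[u_j]^p_{W^{s,p}(J_{\theta,y})}\,dy.
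\]
Fix $\theta$ and $\delta>0$. Let $Y_j$ be the set of those $y$ for which both $\{u_j=0\}$ and $\{u_j=1\}$ meet $J_{\theta,y}$ in length at least $\delta$. By Fubini's theorem, these two lengths converge in $L^1(\theta^\perp)$ to those of $J_{\theta,y}\setminus F$ and $J_{\theta,y}\cap F$. Hence $\liminf_j|Y_j|\ge|\{q_F(\theta,\cdot)>2\delta\}|$. Also, the integral of $\Haus^1(J_{\theta,y}\cap E_j)$ over $\theta^\perp$ is at most $\mu_j$. We apply \eqref{Eq:OneD} for each $y\in Y_j$ and then Jensen's inequality. Since $|Y_j|$ is bounded, we obtain
\[
\mathcal I_j(\theta)\ge\kappa_\star|Y_j|^\alpha\mu_j^{1-\alpha}-C\delta^{1-\alpha}\quad\mbox{if }\alpha>1,\qquad\quad\mathcal I_j(\theta)\ge2|Y_j|\log\frac{\delta|Y_j|}{2\mu_j}\quad\mbox{if }\alpha=1.
\]
In both cases, $\liminf_j\Psi(\mu_j)\mathcal I_j(\theta)\ge\kappa_\star|\{q_F(\theta,\cdot)>2\delta\}|^\alpha$. Letting $\delta\downarrow0$ and using Fatou's lemma in $\theta$, we get \eqref{Eq:Ball}.

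\medskip\noindent
\textbf{Step 4. Proof of \eqref{Eq:Liminf}.}
We record three properties of $\Lambda$. First, $\Lambda(\cdot,U)$ is lower semicontinuous with respect to convergence in measure. Indeed, if $G_i\to G$, then $q_{G_i}(\theta,\cdot)\to q_G(\theta,\cdot)$ in $L^1(\theta^\perp)$ for each $\theta$, and we conclude by Fatou's lemma. Second,
\[
\Lambda(G,B_\rho(x))=\rho^{(n-1)\alpha}\Lambda\big((G-x)/\rho,B_1\big).
\]
Third, let $H$ be a half-space with $0\in\partial H$ and unit normal $\nu$. Then $q_H>0$ exactly for the lines that cross $B_1\cap\partial H$ transversally. Those with direction $\theta$ have measure $\omega_{n-1}|\theta\cdot\nu|$, so that $\Lambda(H,B_1)=\kappa\,\omega_{n-1}^\alpha$.

The measure $P(F;\cdot)$ is concentrated on the reduced boundary of $F$. By De Giorgi's structure theorem \cite[Theorem~3.59]{AFP00}, at each point $x\in\Omega$ of this set, $(F-x)/\rho$ converges locally in measure to a half-space and $\rho^{1-n}P(F;\overline{B_\rho(x)})\to\omega_{n-1}$ as $\rho\downarrow0$. Fix $\eta\in(0,1/2)$. The three properties show that
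\[
\Lambda(F,B_\rho(x))\ge(1-\eta)\,\kappa\,P\big(F;\overline{B_\rho(x)}\big)^\alpha>0\qquad\mbox{for all small }\rho.
\]
The Vitali--Besicovitch covering theorem then provides finitely many such balls $U_1,\dots,U_N$, with disjoint closures contained in $\Omega$, for which the numbers $P_i\coloneqq P(F;\overline{U_i})$ add up to at least $(1-\eta)P(F;\Omega)$.

We use \eqref{Eq:Ball} in $U_i$ with $\mu_{ij}\coloneqq|E_j\cap U_i|+\varepsilon_j^2$. For large $j$, this gives
\[
[u_j]^p\ge\sum_{i=1}^N[u_j]^p_{W^{s,p}(U_i)}\ge(1-2\eta)\,\kappa\sum_{i=1}^N\frac{P_i^\alpha}{\Psi(\mu_{ij})}\ge(1-2\eta)\,\kappa\,\frac{\big(\sum_iP_i\big)^\alpha}{\Psi(\varepsilon_j+N\varepsilon_j^2)}.
\]
The last inequality follows from $\sum_i\mu_{ij}\le\varepsilon_j+N\varepsilon_j^2$, together with H\"older's inequality if $\alpha>1$ and the monotonicity of $\Psi$ if $\alpha=1$. Since $\Psi(\varepsilon_j+N\varepsilon_j^2)/\Psi(\varepsilon_j)\to1$ and $\eta$ is arbitrary, \eqref{Eq:Liminf} follows.

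\medskip\noindent
\textbf{Step 5. The upper bound.}
Fix $\eta>0$. There is a smooth bounded open set $G\subset\R^n$ with
\begin{equation}\label{Eq:G}
|G\cap\Omega|=a,\qquad\Haus^{n-1}(\partial G\cap\partial\Omega)=0,\qquad0<P\coloneqq\Haus^{n-1}(\partial G\cap\Omega)\le I_\Omega(a)+\eta.
\end{equation}
For $n=1$, take an interval that covers one endpoint of $\Omega$. For $n\ge2$ we use Modica's lemma \cite[Lemma~1]{Mo87}. It states that, if $F'\subset\Omega$ has finite perimeter and both $F'$ and $\Omega\setminus F'$ contain a ball, then there are smooth bounded open sets $G_i$ with $|G_i\cap\Omega|=|F'|$, $\Haus^{n-1}(\partial G_i\cap\partial\Omega)=0$, and $P(G_i;\Omega)\to P(F';\Omega)$. To obtain $F'$, start from an almost minimizer for $I_\Omega(a)$, add a small ball centered at a point of density $0$, and remove one centered at a point of density $1$. By continuity, the two radii can be chosen arbitrarily small and so that the volume is unchanged. The resulting increase in perimeter is arbitrarily small.

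Next, we choose a Lipschitz profile $w$, with $w=0$ in $(-\infty,0]$, $w=1$ in $[1,+\infty)$, and $0<w<1$ in $(0,1)$. If $\alpha=1$, we take $w_0(\tau)\coloneqq\min\{\tau_+,1\}$. If $\alpha>1$, we require that $[w]^p_{W^{s,p}(\R)}\le\kappa_\star+\eta$. To achieve this, truncate an almost minimizer of \eqref{Eq:kstar} between $0$ and $1$ and mollify it at scale $\delta$; neither operation increases the energy. Then rescale $[-\delta,1+\delta]$ to $[0,1]$, which multiplies the energy by $(1+2\delta)^{\alpha-1}$. Finally, take a convex combination with $w_0$, giving $w_0$ a small weight.

Let $d$ be the signed distance from $\partial G$, negative in $G$, and let $\nu$ be the outer normal of $G$. For small $t>0$, the function $u_t\coloneqq w(d/t)$ is a competitor for $\En(a,\varepsilon(t))$, where $\varepsilon(t)\coloneqq|\Omega\cap\{0<d<t\}|$. We use the coordinates $x=\xi+t\tau\nu(\xi)$, with $\xi\in\partial G$ and $\tau$ bounded, whose Jacobian is $t(1+O(t))$. By \eqref{Eq:G}, $\chi_\Omega(x)\to\chi_\Omega(\xi)$ as $t\downarrow0$ for a.e.\ $\xi$. Hence $\varepsilon(t)/t\to P$ and
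\begin{equation}\label{Eq:Ratio}
\Psi(\varepsilon(t))/\Psi(t)\to P^{\alpha-1}.
\end{equation}
Moreover, $\|\nabla u_t\|_{L^1(\R^n)}\le C$ and $\|\nabla u_t\|_{L^\infty(\R^n)}\le C/t$. Setting $T_t(h)\coloneqq\int_\Omega|u_t(x+h)-u_t(x)|^p\,dx$, we thus have
\begin{equation}\label{Eq:T}
[u_t]^p\le\int_{\R^n}\frac{T_t(h)}{|h|^{n+\alpha}}\,dh\qquad\mbox{and}\qquad T_t(h)\le C|h|\min\Big\{1,\frac{|h|}t\Big\}^{p-1}.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Case 1: $\alpha>1$.}
Fix $z\in\R^n$. The integrand of $T_t(tz)$ vanishes unless $|d(x)|\le t(1+|z|)$, and in that region $d(x+tz)/t=\tau+\nu(\xi)\cdot z+O(t)$. Therefore
\[
\frac{T_t(tz)}t\to\int_{\partial G\cap\Omega}W(\nu\cdot z)\,d\Haus^{n-1},\qquad\mbox{where }W(\lambda)\coloneqq\int_\R|w(\tau+\lambda)-w(\tau)|^p\,d\tau.
\]
The function $W$ is even, and $2\int_0^{+\infty}W(\lambda)\lambda^{-1-\alpha}\,d\lambda=[w]^p_{W^{s,p}(\R)}$. We substitute $h=tz$ in \eqref{Eq:T}. As $1<\alpha<p$, dominated convergence applies and gives
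\[
\limsup_{t\downarrow0}t^{\alpha-1}[u_t]^p\le P\int_{\R^n}\frac{W(z_1)}{|z|^{n+\alpha}}\,dz=\frac P2\,[w]^p_{W^{s,p}(\R)}\int_{\Sph}|\theta_1|^\alpha\,d\theta\le\Big(1+\frac\eta{\kappa_\star}\Big)\kappa P.
\]

\smallskip\noindent
$\bullet$ \textbf{Case 2: $\alpha=1$.}
Fix $\delta>0$ and let $\Omega_\delta$ be the $\delta$-neighborhood of $\Omega$. By \eqref{Eq:T} and the bound $T_t\le|\Omega|$, the regions $\{|h|<t\}$ and $\{|h|>\delta\}$ contribute at most $C+C/\delta$. For $|h|\le\delta$, we have $T_t(h)\le\int_{\Omega_\delta}|\nabla u_t\cdot h|\,dx$. Hence
\[
[u_t]^p\le2\omega_{n-1}\log\Big(\frac\delta t\Big)\,\frac{|\Omega_\delta\cap\{0<d<t\}|}t+C+\frac C\delta.
\]
It follows that $\limsup_{t\downarrow0}\Psi(t)[u_t]^p\le\kappa\,\Haus^{n-1}(\partial G\cap\overline{\Omega_\delta})$. By \eqref{Eq:G}, the right-hand side tends to $\kappa P$ as $\delta\downarrow0$.

\smallskip
Since $\varepsilon(t)$ is continuous, it takes all small positive values. Combining either case with \eqref{Eq:Ratio} and letting $\eta\downarrow0$, we obtain
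\begin{equation}\label{Eq:Limsup}
\limsup_{\varepsilon\downarrow0}\Psi(\varepsilon)\,\En(a,\varepsilon)\le\kappa\,I_\Omega(a)^\alpha.
\end{equation}

\medskip\noindent
\textbf{Step 6. Conclusion.}
By \eqref{Eq:Limsup}, Steps~1--4 apply to almost minimizers for $\En(a,\varepsilon_j)$, along any sequence $\varepsilon_j\downarrow0$. Since $P(F;\Omega)=P(\Omega\setminus F;\Omega)\ge I_\Omega(a)$, inequalities \eqref{Eq:Liminf} and \eqref{Eq:Limsup} give \eqref{Eq:Limit}. If the functions $u_j$ achieve the limit, then \eqref{Eq:Liminf} also shows that $\Omega\setminus F$ is a minimizer for $I_\Omega(a)$.

It remains to prove \eqref{Eq:Explicit}. Let $p=2$ and $s>1/2$. Let $w_\star$ be the profile whose derivative in $(0,1)$ is $\frac{\Gamma(2s)}{\Gamma(s)^2}\big(x(1-x)\big)^{s-1}$. This is the equilibrium density of the interval for the Riesz kernel $|x|^{1-2s}$, and its potential is constant \cite[Chapter~II]{L72}:
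\begin{equation}\label{Eq:Potential}
\int_0^1\frac{w_\star'(y)}{|x-y|^{2s-1}}\,dy=\frac{\Gamma(2s)\,\Gamma(1-s)}{\Gamma(s)}\qquad\mbox{for all }x\in[0,1].
\end{equation}
If $w$ is absolutely continuous, with $w'=0$ outside $[0,1]$ and $|w'|\le Cw_\star'$, then writing $w(y)-w(x)=\int_x^yw'$ and using Fubini's theorem we get
\[
[w]^2_{W^{s,2}(\R)}=\frac1{s(2s-1)}\int_0^1\int_0^1\frac{w'(x)\,w'(y)}{|x-y|^{2s-1}}\,dx\,dy.
\]
Now let $w$ be a Lipschitz competitor in \eqref{Eq:kstar}. As $w'-w_\star'$ has zero integral, \eqref{Eq:Potential} yields
\[
[w]^2_{W^{s,2}(\R)}=[w_\star]^2_{W^{s,2}(\R)}+[w-w_\star]^2_{W^{s,2}(\R)}.
\]
We saw in Step~5 that Lipschitz competitors suffice to compute $\kappa_\star$. Hence
\[
\kappa_\star=[w_\star]^2_{W^{s,2}(\R)}=\frac{\Gamma(2s)\,\Gamma(1-s)}{s(2s-1)\,\Gamma(s)}=\frac{\Gamma(2s-1)\,\Gamma(1-s)}{\Gamma(1+s)},
\]
and the proof of Theorem~\ref{Th:Limit} is complete.

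\end{document}
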